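\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\title{Sharp Rates and Efficiency Limits for Deep Instrumental Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear instrumental variables model when the optimal instruments
are fitted on the full sample by a fully connected ReLU network of depth $L$ and
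width $W$, with no constraint on its weights or output. Liu, Shang and Cheng
(2020) showed that this first stage is minimax optimal up to a power of $\log n$
over compositional classes, and gave sufficient conditions for an efficient
second stage. We remove all logarithmic factors: under sub-Gaussian noise, the
first stage attains the exact minimax rate both for bounded and for polynomially
growing width. For these networks, with $d=O(LW)$ instruments and intrinsic
smoothness above half the intrinsic dimension, the second stage is efficient
throughout the model if and only if $L^2W^2\log W=o(\sqrt n)$. We then ask
whether the smoothness condition can be dropped, as it can for series and
cross-fitted estimators, and prove that it cannot. When $d\asymp W^\tau$, the
critical ratio of smoothness to dimension is $(1+\tau)/4$. For $\tau>1$ this
also shows that the earlier efficiency theorem needs an additional hypothesis.
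\end{abstract}

\section{Introduction}

In a linear model with endogenous regressors and homoskedastic errors, the
efficient instruments are the conditional means of the regressors given the
observed instruments (Amemiya, 1974; Newey, 1990). Following the Deep IV proposal
of Hartford et al.\ (2017), Liu, Shang and Cheng (2020), henceforth LSC, estimate
these conditional means by unconstrained least squares over ReLU networks. For
targets with intrinsic smoothness $p^*$ and intrinsic dimension $t^*$, they
obtain the first-stage rate $n^{-p^*/(2p^*+t^*)}\log^{5+4p^*/t^*}(n)$. Their
efficiency theorem assumes $p^*>t^*/2$ and $(L^2W^2+LWd)\log^8(n)=o(\sqrt n)$.
This paper examines which of these losses and restrictions are real.

In the first stage, the logarithms are removable. Rates for compositional classes
have carried such factors since Schmidt-Hieber (2020) and Kohler and Langer
(2021); see Nagler and Langer (2026) for a recent treatment. Ou and B\"olcskei
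(2024) removed them for univariate Lipschitz functions. Nagler (2026) removed
them for all H\"older balls, by means of a sharp approximation theorem that we
also use. Both results concern clipped networks with bounded weights, and rest on
sup-norm entropy, which is infinite once the weights are free. Theorem
\ref{thm:rate} gives the exact minimax rate for the unconstrained estimator and
for compositional classes. Its main ingredient is a count of activation patterns
in which $\log n$ multiplies only the number of parameters, and not the much
larger VC dimension.

In the second stage, Theorem \ref{thm:normal} gives efficiency under two
conditions, one on the size of the network and one on its approximation error.
Theorem \ref{thm:size} shows that the size condition is necessary, including its
factor $\log W$. This is the network analogue of the many-instrument bias of
series estimators (Bekker, 1994; Donald and Newey, 2001).

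One would most like to delete the second condition. A series first stage needs no
approximation rate, only mean-square convergence (Donald and Newey, 2001), and the
same holds for any learner after sample splitting (Belloni et al., 2012;
Chernozhukov et al., 2018; Chen, Chen and Lewis, 2020). Theorem \ref{thm:smooth}
shows that for the full-sample network estimator this is false. For every
$p^*<t^*/2$ there is a model with $d=o(LW)$ and a network meeting the size
condition for which $\sqrt n(\widehat\beta-\beta_0)$ diverges. Overfitting bias
from a flexible first stage is well documented (Chernozhukov et al., 2018;
Lennon, Rubin and Waddell, 2025), as are the excess degrees of freedom of
nonconvex fits (Janson, Fithian and Hastie, 2015). We are not aware of an earlier
proof that the smoothness threshold is sharp for network least squares.

Section \ref{sec:model} sets up the model and Section \ref{sec:est} the
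estimator. Section \ref{sec:theory} contains the upper bounds. Section
\ref{sec:limits} contains the converses and lists the cases we do not settle.
Proofs are in the Appendix.

\section{Linear Instrumental Variable Model}\label{sec:model}

We observe $n$ independent copies of $(Y,\bfX,\bfZ)\in\R\times\R^q\times[0,1]^d$
with
\[
Y=\beta_0^\top\bfX+\epsilon,\qquad X_s=f_{0,s}(\bfZ)+\zeta_s,\qquad
\ev(\zeta_s|\bfZ)=0,\quad s=1,\ldots,q.
\]
The number $q$ is fixed, while $d$ and the law of the data may depend on $n$. The
vector of optimal instruments is $\bfD=(f_{0,1}(\bfZ),\ldots,f_{0,q}(\bfZ))^\top$.

\medskip\noindent\textbf{Notation:} We write $\|f\|^2=\ev f^2(\bfZ)$, and
$\ip{\cdot}{\cdot}$ and $\|\cdot\|_n$ for the empirical inner product and norm of
functions or random variables. The map $T_B$ clips a real number to $[-B,B]$.
Positive constants $c,C$ may change from line to line and never depend on
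$n,L,W$ or $d$. ``With high probability'' means with probability tending to one.

\section{Deep Instrumental Variables Estimation}\label{sec:est}

Let $\sigma(x)=\max(x,0)$ act coordinatewise. The class $\mcF_{d,q}(L,W)$ consists
of the maps $\mathcal L_{L+1}\circ\sigma\circ\mathcal L_L\circ\cdots\circ\sigma
\circ\mathcal L_1$ from $\R^d$ to $\R^q$, where the $\mathcal L_l$ are arbitrary
affine maps and each of the $L$ hidden layers has $W$ units. Since a least squares
minimizer need not exist, $\widehat\bff=(\widehat f_1,\ldots,\widehat f_q)^\top$
denotes any measurable choice in $\mcF_{d,q}(L,W)$ with
\begin{equation}\label{eq:ls}
\sum_{s=1}^q\|X_s-\widehat f_s\|_n^2\le
\inf_{\bff\in\mcF_{d,q}(L,W)}\sum_{s=1}^q\|X_s-f_s\|_n^2+\frac1n.
\end{equation}
All our upper and lower bounds hold for every such choice. The second stage is
\[
\widehat\beta=\widehat\Sigma^{-1}\frac1n\sum_{i=1}^n\widehat\bff(\bfZ_i)Y_i,
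\qquad \widehat\Sigma=\frac1n\sum_{i=1}^n\widehat\bff(\bfZ_i)\bfX_i^\top.
\]

For $L,W\ge2$, we measure the network by
\begin{equation}\label{eq:V}
P=LW^2+Wd,\quad \ell=\min\{W,\log(LW)\},\quad V_n=P(L\ell+\log n),\quad
K_n=L^2W^2\log W.
\end{equation}
Here $P$ is the order of the number of parameters, $V_n$ will control the
stochastic error, and $K_n$ the approximation error. Call the architecture
\emph{regular} if $d=O(LW)$, $\log n=O(L\log W)$, and either $W=O(1)$ or
$\log L=O(\log W)$. In that case $V_n\asymp K_n$. Given $d=O(LW)$, this includes
bounded width with $L\ge\log n$, and width $W\ge n^c$ with any depth $L\le n$.

\section{Asymptotic Theory}\label{sec:theory}

\subsection{Rate of Convergence}

We work with the function class of Schmidt-Hieber (2020) and LSC.

\begin{Definition}
A function on a box is $(p,B)$-H\"older if its partial derivatives of order at
most $\lceil p\rceil-1$ are bounded by $B$, and those of order $\lceil p\rceil-1$
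are H\"older continuous with exponent $p-\lceil p\rceil+1$ and constant $B$.
\end{Definition}

\begin{Definition}
The class $\mathcal{CS}$ consists of the functions
$\mathbf g_{L_*}\circ\cdots\circ\mathbf g_0$, where
$\mathbf g_i:[a_i,b_i]^{d_i}\to[a_{i+1},b_{i+1}]^{d_{i+1}}$, $d_0=d$,
$d_{L_*+1}=1$, $[a_0,b_0]=[0,1]$, $|a_i|,|b_i|\le B$, and each coordinate of
$\mathbf g_i$ is a $(p_i,B)$-H\"older function of $t_i$ of its arguments. All
parameters other than $d$ are fixed. With $p_i^*=p_i\prod_{j>i}(p_j\wedge1)$, let
$(p^*,t^*)$ be a pair $(p_i^*,t_i)$ with the smallest ratio, and put
$\Delta_n=K_n^{-p^*/t^*}$.
\end{Definition}

\begin{Assumption}\label{A1}
(i) $f_{0,1},\ldots,f_{0,q}\in\mathcal{CS}$. (ii) $V_n\le n$, $L\ge L_0$ and
$W\ge W_0$, for sufficiently large constants $L_0,W_0$ depending only on $q$ and
the fixed parameters of $\mathcal{CS}$. (iii) One of the following holds for all
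$\xi\in\{\zeta_1,\ldots,\zeta_q\}$, with fixed $\kappa>0$ and $r>2$, and defines
$\lambda_n$:
\[
\begin{array}{lll}
\mathrm{(G)}&\ev\{\exp(\xi^2/\kappa^2)\,|\,\bfZ\}\le2,&\lambda_n=1;\\
\mathrm{(E)}&\ev\exp(|\xi|/\kappa)\le2,&\lambda_n=\log n;\\
\mathrm{(M)}&\ev|\xi|^r\le\kappa^r,&\lambda_n=(n/V_n)^{1/r}.
\end{array}
\]
\end{Assumption}

Case (E) is the tail condition of LSC. The noise may be heteroskedastic, and the
law of $\bfZ$ is arbitrary.

\begin{theorem}\label{thm:rate}
Under Assumption \ref{A1}, for $s=1,\ldots,q$,
\[
\ev\|\widehat f_s-f_{0,s}\|_n^2+\ev\|T_B\widehat f_s-f_{0,s}\|^2
\le C\Big(\frac{\lambda_n^2V_n}{n}+\Delta_n^2\Big).
\]
In particular, in case (G), for a regular architecture with
$K_n\asymp n^{t^*/(2p^*+t^*)}$, both risks are $O(n^{-2p^*/(2p^*+t^*)})$.
\end{theorem}

The last rate equals the minimax lower bound of Schmidt-Hieber (2020, Theorem 3),
which is proved for Gaussian noise, a design density bounded above and below,
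$t_i\le\min(d_0,\ldots,d_{i-1})$ and large $B$. Clipping appears only in the
out-of-sample risk, and plays no part in training or in the second stage. In case
(E), Theorem \ref{thm:rate} lowers the factor $\log^5(n)$ in the stochastic error
of LSC to at most $\log^{3/2}(n)$, and removes the factor $\log^{4p^*/t^*}(n)$
from their approximation error.

\subsection{Asymptotic Distribution}

\begin{Assumption}\label{A2}
(i) $\ev(\epsilon|\bfZ)=0$ and $\ev(\epsilon^2|\bfZ)=\sigma_\epsilon^2$, a
positive constant. (ii) $\epsilon$ satisfies the same case of Assumption
\ref{A1}(iii) as the $\zeta_s$. (iii) $\Sigma_n=\ev(\bfD\bfD^\top)$ converges to a
positive definite matrix $\Sigma$.
\end{Assumption}

In (i) we condition on the whole vector $\bfZ$. This is needed for nonlinear
functions of several instruments to be valid instruments.

\begin{theorem}\label{thm:normal}
Under Assumptions \ref{A1} and \ref{A2}, if $K_n\to\infty$ and
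$\lambda_n^2V_n=o(n)$, then
\[
\sqrt n(\widehat\beta-\beta_0)=\Sigma_n^{-1}\frac1{\sqrt n}\sum_{i=1}^n
\bfD_i\epsilon_i+O_P\Big(\frac{\lambda_n^2V_n}{\sqrt n}
+\lambda_n\sqrt{V_n}\,\Delta_n\Big).
\]
As a consequence, if
\begin{equation}\label{eq:cond}
\text{(a)}\ \ \lambda_n^2V_n=o(\sqrt n)\qquad\text{and}\qquad
\text{(b)}\ \ \lambda_n^2V_n\Delta_n^2\to0,
\end{equation}
then $\sqrt n(\widehat\beta-\beta_0)$ converges in law to
$N(0,\sigma_\epsilon^2\Sigma^{-1})$, and
$\widehat\Sigma^{-1}\|Y-\widehat\beta^\top\bfX\|_n^2$ consistently estimates this
covariance.
\end{theorem}

The limit attains the semiparametric efficiency bound. For $d=O(LW)$ in case (E),
condition \eqref{eq:cond} is weaker than the conditions of LSC. In case (G) with
a regular architecture, it reads
\begin{equation}\label{eq:clean}
L^2W^2\log W=o(\sqrt n)\qquad\text{and}\qquad p^*>t^*/2.
\end{equation}
The network that is minimax optimal in Theorem \ref{thm:rate} then leaves a
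remainder $O_P(n^{1/2-2p^*/(2p^*+t^*)})$, again free of logarithms.

\section{Theoretical Limits}\label{sec:limits}

Throughout this section $q=1$, and we drop the index $s$.

\subsection{Size of the Network}

\begin{theorem}\label{thm:size}
Let $\bfZ$ be uniform on $[0,1]^d$, let $\epsilon$ be an independent random sign,
and let $f_0\equiv1$ and $\zeta=\omega(Z_1)\epsilon$. Suppose that $L$ and $W$
exceed a universal constant and $K_n\to\infty$. Put $K_n'=\min(K_n,n)$.
\begin{enumerate}
\item[(i)] If $\omega\equiv1$, which is case (G), then with high probability
\[
\|\widehat f-f_0\|_n\ge c\sqrt{K_n'/n}\qquad\text{and}\qquad
\sqrt n\,\ip{\widehat f-f_0}{\epsilon}\ge cK_n'/\sqrt n.
\]
Unless $K_n=o(\sqrt n)$, we have $\limsup\pr(\widehat\beta>\beta_0)>1/2$, so
$\sqrt n(\widehat\beta-\beta_0)$ has no centered normal limit.
\item[(ii)] If $\omega(z)=\log(1/z)$, which is case (E), and $K_n\le n$, then with
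high probability $\|\widehat f-f_0\|_n\ge c\log(n/K_n)\sqrt{K_n/n}$.
\end{enumerate}
\end{theorem}

Consider case (G), a regular architecture, and a class $\mathcal{CS}$ that contains
the constant $1$ and has $p^*>t^*/2$. By Theorems \ref{thm:normal} and
\ref{thm:size}, $\widehat\beta$ is efficient under every law in the model
\emph{if and only if} $L^2W^2\log W=o(\sqrt n)$. Part (ii) shows that the factor
$\lambda_n=\log n$ in the in-sample bound of Theorem \ref{thm:rate} is also sharp
for regular architectures with $K_n\le n^{1-c}$.

\subsection{Smoothness and Number of Instruments}

\begin{theorem}\label{thm:smooth}
Let $p>0$, $t\in\mathbb N$ and $\tau\ge1$ satisfy $p/t<(1+\tau)/4$. For every
sufficiently small $\delta>0$ there are sequences
\[
L\asymp\log^2n,\qquad W\asymp n^{(1/2-\delta)/(1+\tau)},\qquad d\asymp W^\tau,
\]
and laws satisfying Assumptions \ref{A1} and \ref{A2}, with $L_*=0$,
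$(p^*,t^*)=(p,t)$ and $\zeta=\epsilon\sim N(0,1)$ independent of $\bfZ$, such that
$V_n=O(n^{1/2-\delta}\log^5n)$ and
\[
\pr\{\sqrt n(\widehat\beta-\beta_0)\ge cn^\delta\}\to1.
\]
\end{theorem}

These networks satisfy \eqref{eq:cond}(a), and $V_n\Delta_n^2=W^{1+\tau-4p/t+o(1)}$.
So they give an efficient estimator whenever $p/t>(1+\tau)/4$, and may fail
whenever $p/t<(1+\tau)/4$. For $\tau=1$ we have $d=o(LW)$, and the threshold
$t^*/2$ in \eqref{eq:clean} cannot be lowered.

For $\tau>1$, take $1/2<p/t<(1+\tau)/4$. Then every hypothesis of Theorem 2 of LSC
holds, namely their regularity assumptions together with
\[
(L^2W^2+LWd)\log^8(n)=o(\sqrt n),\qquad
(LW)^{1-2p^*/t^*}\log^{3+4p^*/t^*}(n)\to0,
\]
but its conclusion fails. Their proof also needs $\sqrt{LWd}$ times the
approximation error to vanish, which follows from these hypotheses when $d=O(LW)$
but not in general. Condition \eqref{eq:cond}(b) supplies the missing requirement.

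The mechanism is a bottleneck in the first layer. In our example, the fine
structure of $f_0$ is too complex to memorize, but the variance of many auxiliary
instruments carries information about it. The network can read only $W$ linear
combinations of these instruments, and by symmetry exponentially many choices fit
almost equally well. Least squares breaks this tie in favor of the noise.

\subsection{Cases Left Open}

When $W\to\infty$ and $\log W=o(\log L)$, our bound on the squared risk of the
optimally sized network exceeds the minimax rate by the factor $\ell/\log W$, which
is $O(\log n/\log\log n)$. This is the gap between the upper and lower bounds on
the VC dimension in Bartlett et al.\ (2019), and we do not close it. Theorem
\ref{thm:smooth} uses a growing number of instruments and particular network
sizes. It does not decide the case of fixed $d$ with $p^*\le t^*/2$, or the
boundary $p/t=(1+\tau)/4$.

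\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Amemiya, T. (1974). The nonlinear two-stage least-squares estimator. \emph{J. Econometrics} 2.
\item Bartlett, P., Harvey, N., Liaw, C. and Mehrabian, A. (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{J. Mach. Learn. Res.} 20.
\item Bekker, P. (1994). Alternative approximations to the distributions of instrumental variable estimators. \emph{Econometrica} 62.
\item Belloni, A., Chen, D., Chernozhukov, V. and Hansen, C. (2012). Sparse models and methods for optimal instruments with an application to eminent domain. \emph{Econometrica} 80.
\item Chen, J., Chen, D. L. and Lewis, G. (2020). Mostly harmless machine learning: learning optimal instruments in linear IV models. arXiv:2011.06158.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21.
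\item Donald, S. and Newey, W. (2001). Choosing the number of instruments. \emph{Econometrica} 69.
\item Goldberg, P. and Jerrum, M. (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.} 18.
\item Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.
\item Hartford, J., Lewis, G., Leyton-Brown, K. and Taddy, M. (2017). Deep IV: a flexible approach for counterfactual prediction. \emph{ICML}.
\item Janson, L., Fithian, W. and Hastie, T. (2015). Effective degrees of freedom: a flawed metaphor. \emph{Biometrika} 102.
\item Kohler, M. and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. \emph{Ann. Statist.} 49.
\item Lennon, C., Rubin, E. and Waddell, G. (2025). Machine learning the first stage in 2SLS. arXiv:2505.13422.
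\item Liu, R., Shang, Z. and Cheng, G. (2020). On deep instrumental variables estimate. arXiv:2004.14954.
\item Milnor, J. (1964). On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.} 15.
\item Nagler, T. (2026). Optimal approximation of smooth functions by ReLU neural networks. arXiv:2610.22693.
\item Nagler, T. and Langer, S. (2026). Optimal neural network approximation of smooth compositional functions on sets with low intrinsic dimension. arXiv:2602.03539.
\item Newey, W. (1990). Efficient instrumental variables estimation of nonlinear models. \emph{Econometrica} 58.
\item Ou, W. and B\"olcskei, H. (2024). Covering numbers for deep ReLU networks with applications to function approximation and nonparametric regression. arXiv:2410.06378.
\item Pajor, A. (1998). Metric entropy of the Grassmann manifold. In \emph{Convex Geometric Analysis}, MSRI Publ.\ 34.
\item Pollack, R. and Roy, M.-F. (1993). On the number of cells defined by a set of polynomials. \emph{C. R. Acad. Sci. Paris} 316.
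\item Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.} 48.
\item Shen, Z., Yang, H. and Zhang, S. (2022). Optimal approximation rate of ReLU networks in terms of width and depth. \emph{J. Math. Pures Appl.} 157.
\item Warren, H. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133.
\item Yang, Y. (2024). On the optimal approximation of Sobolev and Besov functions using deep ReLU neural networks. arXiv:2409.00901.
\item Yarotsky, D. (2017). Error bounds for approximations with deep ReLU networks. \emph{Neural Networks} 94.
\end{list}}

\section*{Appendix}
\setcounter{subsection}{0}\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Write $\mcF=\mcF_{d,1}(L,W)$. This class is closed under multiplication by scalars
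and addition of constants, and is invariant under invertible affine changes of the
input. It contains all shallower and narrower networks, because
$x=\sigma(x)-\sigma(-x)$. Each $\widehat f_s$ belongs to $\mcF$.

\subsection{Some Preliminary Lemmas}

We use two facts about real polynomials of degree at most $k\ge1$ in $N$ variables.
\begin{enumerate}
\item[(F1)] The common zero set of any number of them has at most $(2k)^N$
connected components (Milnor, 1964).
\item[(F2)] For $M$ of them, the vector $(1\{Q_j(\theta)>0\})_{j\le M}$ takes at
most $2(2ek\max\{M/N,1\})^N$ values (Bartlett et al., 2019, Lemma 17, after
Warren, 1968).
\end{enumerate}
Let $\theta\in\R^N$ list the parameters of a network in $\mcF$, so that $N\le2P$.
Given $m$ inputs, let $a_j(\theta)$ be the pre-activation with index
$j=(\text{input},\text{layer},\text{unit})$. The \emph{pattern} of $\theta$ is the
vector $\chi$ with $\chi_j=1$ if $a_j(\theta)>0$ and $\chi_j=-1$ otherwise. Let
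$\Pi(m)$ be the largest number of patterns on any $m$ inputs.

The next proof adapts the perturbation argument of Warren (1968) and Pollack and
Roy (1993) to piecewise polynomials, so as to reduce $m$ inputs to $N$ inputs. The
two bounds on $\Pi(N)$ are those of Goldberg and Jerrum (1995) and Bartlett et al.\
(2019).

\begin{lemma}\label{lem:count}
$\log\Pi(m)\le CP(L\ell+\log m)$ for all $m\ge1$.
\end{lemma}
\begin{proof}
\textbf{Step 1:} Every pattern is realized with all $a_j\ne0$. Indeed, lower the
biases of layer $l$ by $h^{L+1-l}$. As $h\downarrow0$, each pre-activation in layer
$l$ changes by $-h^{L+1-l}+O(h^{L+2-l})$. So for small $h$ the zeros become
negative and the other signs persist.

For a pattern $\chi$, replace each ReLU by the identity or by zero as $\chi$
prescribes. This turns $a_j$ into a polynomial $Q_j^\chi(\theta)$ of degree at most
$L$. It depends on $\chi$ only through the pattern of the input named in $j$. Its
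coefficients lie in the countable field $\mathbb K$ generated by the coordinates of
the inputs. Choose numbers $e_j>0$, algebraically independent over $\mathbb K$ and so
small that
\[
\mathcal C_\chi=\{\theta:\chi_jQ_j^\chi(\theta)\ge e_j\text{ for all }j\}
\]
is nonempty for every pattern $\chi$. By induction over the layers, each point of
$\mathcal C_\chi$ has pattern $\chi$.

\textbf{Step 2:} Take a point of $\mathcal C_\chi$ at which the set $J$ of tight
inequalities has the largest cardinality. Any $N+1$ polynomials in $N$ variables
over $\mathbb K$ are algebraically dependent over $\mathbb K$, so they cannot take
algebraically independent values. Hence $|J|\le N$.

Let $\mathcal V$ be the connected component of
$\{\theta:\chi_jQ_j^\chi(\theta)=e_j,\ j\in J\}$ containing the chosen point. The
set $\mathcal V\cap\mathcal C_\chi$ is closed in $\mathcal V$. It is also open in
$\mathcal V$, since by maximality the inequalities outside $J$ are strict on it.
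Thus $\mathcal V\subset\mathcal C_\chi$, and $\mathcal V$ determines $\chi$.

To specify $\mathcal V$, it suffices to give $J$, the pattern of the at most $N$
inputs named in $J$, and one component of the resulting algebraic set. By (F1),
\[
\Pi(m)\le(mLW+1)^N\,\Pi(N)\,(2L)^N.
\]

\textbf{Step 3:} Trivially $\Pi(N)\le2^{NLW}$. Also, once the pattern of the earlier
layers is fixed, the $NW$ pre-activations of the next layer are polynomials of
degree at most $L$. So (F2) gives $\Pi(N)\le\{2(2eLW)^N\}^L$. Therefore
$\log\Pi(N)\le CPL\ell$, and the lemma follows because $\log(LW)\le CL\ell$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $m\le2n$, $\bfz_1,\ldots,\bfz_m\in\R^d$ and $y\in\R^m$. The set of vectors
$(T_1\{g(\bfz_i)-by_i\})_{i\le m}$, with $g\in\mcF$ and $b\in\R$, has a $1/n$-cover
in the maximum norm with at most $e^{CV_n}$ elements.
\end{lemma}
\begin{proof}
The signs of $g(\bfz_i)-by_i-j/n$, for $i\le m$ and $|j|\le n$, determine the vector
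up to $1/n$. Given the pattern, these are at most $6n^2$ polynomials of degree at
most $L+1$ in $(\theta,b)$. By (F2) they have at most $e^{CP\log(nL)}$ sign vectors.
Multiply by the bound of Lemma \ref{lem:count}.
\end{proof}

For a fixed $s$, and with the convention $0/0=0$, define
\[
\Gamma_s(\xi)=\sup_{f\in\mcF}\frac{|\ip{f-f_{0,s}}{\xi}|}{\|f-f_{0,s}\|_n}.
\]

\begin{lemma}\label{lem:ratio}
If $V_n\le n$, $\ev(\xi|\bfZ)=0$ and $\xi$ satisfies (G), (E) or (M), then
$\ev\Gamma_s^2(\xi)\le C\lambda_n^2V_n/n$.
\end{lemma}
\begin{proof}
Condition on $\bfZ_1,\ldots,\bfZ_n$, and put $y_i=f_{0,s}(\bfZ_i)$ and
$\boldsymbol\xi=(\xi_i)_{i\le n}$. We have
$\sqrt n\,\Gamma_s(\xi)=\sup_u|u^\top\boldsymbol\xi|$, where $u$ runs over the
vectors $(f(\bfZ_i)-y_i)_{i\le n}$ normalized to Euclidean length one. Each $u$ has
the form $(g(\bfZ_i)-by_i)_{i\le n}$ with $g\in\mcF$, and its entries lie in
$[-1,1]$. By Lemma \ref{lem:cover}, it is within Euclidean distance $n^{-1/2}$ of
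one of $e^{CV_n}$ vectors $\bar u$ of length at most $2$. Hence
\[
\sqrt n\,\Gamma_s(\xi)\le\max_{\bar u}|\bar u^\top\boldsymbol\xi|+\|\xi\|_n.
\]
The $\xi_i$ are conditionally independent and centered. If they are conditionally
sub-Gaussian with parameter $C\lambda_n$, the right side has second moment at most
$C\lambda_n^2V_n$. This proves case (G).

In the other cases write $\xi=\xi'+\xi''$, where $\xi'$ is $\xi1\{|\xi|\le M\}$
minus its conditional mean. Take $M=2\kappa\log n$ in case (E) and $M=\lambda_n$ in
case (M). The preceding bound applies to the bounded variable $\xi'$. For the
rest, $\Gamma_s(\xi'')\le\|\xi''\|_n$ and
$\ev(\xi'')^2\le\ev(\xi^21\{|\xi|>M\})$. This is at most $C/n$ in case (E), and at
most $\kappa^r\lambda_n^{2-r}=\kappa^r\lambda_n^2V_n/n$ in case (M).
\end{proof}

\subsection{DNN Approximation}

We rely on the following result of Nagler (2026, Theorem 3.1). For $p>0$ and
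$t\in\mathbb N$ there are constants $A,C$ such that, for all integers $w\ge2$ and
$l\ge1$, every $(p,1)$-H\"older function $g$ on $[0,1]^t$ satisfies
\begin{equation}\label{eq:nagler}
\inf_{\phi\in\mcF_{t,1}(Al,Aw)}\ \sup_{[0,1]^t}|g-\phi|\le C(l^2w^2\log w)^{-p/t}.
\end{equation}
For $p\le1$ this is due to Shen, Yang and Zhang (2022), and for bounded width it
also follows from Yang (2024). The passage to compositions is as in Schmidt-Hieber
(2020).

\begin{lemma}\label{lem:approx}
Under Assumption \ref{A1}, there is $\bff^*\in\mcF_{d,q}(L,W)$ with
$\max_s\sup_{[0,1]^d}|f_s^*-f_{0,s}|\le C\Delta_n$.
\end{lemma}
\begin{proof}
Allot to each coordinate of each $\mathbf g_i$, for each of the $q$ targets, the depth
$\lfloor L/(L_*+1)\rfloor-1$ and the width $\lfloor W/(q\max_{i\ge1}d_i)\rfloor$.
After affine rescaling, \eqref{eq:nagler} gives an approximation with error at most
$CK_n^{-p_i/t_i}$. One more layer clips it to $[a_{i+1},b_{i+1}]$ without
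increasing the error. Run the coordinates in parallel and compose the levels. The
uniform error $E_i$ after level $i$ satisfies
$E_i\le CK_n^{-p_i/t_i}+CE_{i-1}^{p_i\wedge1}$, with $E_{-1}=0$. Therefore
$E_{L_*}\le C\sum_iK_n^{-p_i^*/t_i}\le C\Delta_n$.
\end{proof}

\subsection{Proof of Results in Section \ref{sec:theory}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
Put $u_s=\widehat f_s-f_{0,s}$ and $u_s^*=f_s^*-f_{0,s}$. Comparing $\widehat\bff$
with $\bff^*$ in \eqref{eq:ls} gives
\[
\sum_s\|u_s\|_n^2\le\sum_s\|u_s^*\|_n^2
+2\sum_s\Gamma_s(\zeta_s)(\|u_s\|_n+\|u_s^*\|_n)+\frac1n.
\]
Hence $\sum_s\|u_s\|_n^2\le4\sum_s\|u_s^*\|_n^2+6\sum_s\Gamma_s^2(\zeta_s)+2/n$.
Lemmas \ref{lem:ratio} and \ref{lem:approx} give the in-sample bound.

The class $\mathcal H=\{T_Bf-f_{0,s}:f\in\mcF\}$ is bounded by $2B$. Theorem 11.2 of
Gy\"orfi et al.\ (2002) states that, for such a class,
\[
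\pr\Big\{\sup_{h\in\mathcal H}(\|h\|-2\|h\|_n)>x\Big\}\le
3\,\ev\mathcal N_{2n}(\sqrt2x/24)\exp\Big(-\frac{nx^2}{288(2B)^2}\Big),
\]
where $\mathcal N_{2n}$ is the empirical $L^2$ covering number on $2n$ sample
points. For $x\ge Cn^{-1/2}$, Lemma \ref{lem:cover} bounds this number by $e^{CV_n}$.
Integrating, $\ev\sup_h(\|h\|-2\|h\|_n)_+^2\le CV_n/n$. Since
$\|T_B\widehat f_s-f_{0,s}\|_n\le\|u_s\|_n$, the out-of-sample bound follows. For the
last assertion, use $V_n\asymp K_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:normal}}]
Let $r_n=\lambda_n\sqrt{V_n/n}+\Delta_n$, so that $n^{-1/2}\le r_n\to0$. We have
\[
\widehat\Sigma-\Sigma_n=\frac1n\sum_i\{\widehat\bff(\bfZ_i)-\bfD_i\}\bfX_i^\top
+\frac1n\sum_i(\bfD_i\bfX_i^\top-\Sigma_n).
\]
The first term is $O_P(r_n)$ by Theorem \ref{thm:rate} and the Cauchy--Schwarz
inequality. The second is centered and $O_P(n^{-1/2})$. Hence
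$\widehat\Sigma^{-1}=\Sigma_n^{-1}+O_P(r_n)$. Next,
\begin{equation}\label{eq:expand}
\sqrt n(\widehat\beta-\beta_0)=\widehat\Sigma^{-1}\Big(\frac1{\sqrt n}\sum_i
\bfD_i\epsilon_i+\mathbf b_n\Big),\qquad b_{n,s}=\sqrt n\,\ip{u_s}{\epsilon}.
\end{equation}
By Lemma \ref{lem:ratio},
$|b_{n,s}|\le\sqrt n\,\Gamma_s(\epsilon)\|u_s\|_n=O_P(\lambda_n\sqrt{V_n}\,r_n)$,
which proves the expansion. The vector $\bfD$ is bounded and $\epsilon$ has a bounded
moment of order above two, so Lyapunov's theorem gives the normal limit. Finally
$\widehat\beta\to\beta_0$ and $\|\epsilon\|_n^2\to\sigma_\epsilon^2$ in probability,
so the covariance estimator is consistent.
\end{proof}

\subsection{Proof of Results in Section \ref{sec:limits}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:size}}]
Let $m=\lfloor c_0K_n'\rfloor$, for a small constant $c_0\le1/3$. Put $\pi=\mu=1$ in
part (i), and $\pi=m/n$, $\mu=\log(n/m)\ge1$ in part (ii). Let $I=[0,\pi]$. In both
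parts $n\pi\ge m\to\infty$, $\omega\ge\mu$ on $I$, and
$\ev\{\omega^j(Z_1)1(Z_1\in I)\}\le C\pi\mu^j$ for $j=2,4$. Constants in Steps 1 and 2
do not depend on $c_0$ until it is fixed.

\textbf{Step 1:} Divide $I$ into $m$ equal intervals, and let $\phi_j$ be the tent of
height one on the $j$th. For $\bfv\in\{\pm1\}^m$ put $h_\bfv=\sum_jv_j\phi_j$. The
function $x\mapsto h_\bfv(\pi x)$ is $2m$-Lipschitz on $[0,1]$. By \eqref{eq:nagler}
with $p=t=1$, a network of depth $L-1$ and width $W$ approximates it within
$Cm/K_n$. Feed this network the input $\sigma(z_1/\pi)-\sigma(z_1/\pi-1)$ and
subtract its value at $1$. The result is a function $g_\bfv\in\mcF$ that vanishes
for $z_1\notin I$ and satisfies $|g_\bfv-h_\bfv|\le Cc_0$.

\textbf{Step 2:} Let $S_j=\sum_i\phi_j(Z_{i1})\zeta_i$ and $H=\sum_j|S_j|$. Let $N_j$
count the $Z_{i1}$ in the middle half of the $j$th interval. It is binomial with
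mean $n\pi/(2m)\ge1/2$. Khintchine's and H\"older's inequalities give
\[
\ev|S_j|\ge c\mu\,\ev\sqrt{N_j}\ge c\mu(\ev N_j)^{3/2}(\ev N_j^2)^{-1/2}
\ge c\mu\sqrt{n\pi/m}.
\]
By the Efron--Stein inequality, $\mathrm{Var}(H)\le Cn\pi\mu^2$. So
$H\ge c\mu\sqrt{n\pi m}$ with high probability.

By Chebyshev's inequality, with high probability $I$ contains at most $2n\pi$ of the
$Z_{i1}$, and $\sum_{Z_{i1}\in I}\omega^2(Z_{i1})\le Cn\pi\mu^2$. Given the design,
Hoeffding's inequality and a union bound over the $2^m$ sign vectors then yield,
with high probability,
\[
\max_\bfv\Big|\sum_i\{g_\bfv(\bfZ_i)-h_\bfv(Z_{i1})\}\zeta_i\Big|
\le Cc_0\mu\sqrt{n\pi m}.
\]
Fix $c_0$ small and let $v_j$ be the sign of $S_j$. Then
$\sum_ig_\bfv(\bfZ_i)\zeta_i\ge c\mu\sqrt{n\pi m}$ and
$\sum_ig_\bfv^2(\bfZ_i)\le8n\pi$. Since $\mcF-f_0=\mcF$, we conclude that
$\Gamma:=\Gamma_1(\zeta)\ge c\mu\sqrt{m/n}$ with high probability.

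\textbf{Step 3:} As $\mcF$ is closed under scalar multiplication,
$\sup_{g\in\mcF}(2\ip g\zeta-\|g\|_n^2)=\Gamma^2$. So $u=\widehat f-f_0$ satisfies
\[
\Gamma^2-1/n\le2\ip u\zeta-\|u\|_n^2\le2\Gamma\|u\|_n-\|u\|_n^2.
\]
It follows that $\|u\|_n\ge\Gamma-n^{-1/2}$ and $\ip u\zeta\ge(\Gamma^2-1/n)/2$. These
are the stated lower bounds.

In part (i), comparison with the constant $1$ in \eqref{eq:ls} gives
$2\widehat\Sigma\ge\|X\|_n^2-1-1/n$, which tends to $1$ in probability. Thus
$\widehat\Sigma>0$ with high probability. Along a subsequence with $K_n\ge c\sqrt n$,
the term $b_n$ in \eqref{eq:expand} exceeds a constant $c'>0$ with high probability.
On that subsequence
$\liminf\pr(\widehat\beta>\beta_0)\ge\pr\{N(0,1)>-c'\}>1/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:smooth}}]
\textbf{Step 1: The model.} With a large constant $C_0$, set
\begin{gather*}
W=\lceil n^{(1/2-\delta)/(1+\tau)}\rceil,\qquad d'=\lceil2W^\tau\rceil,\qquad
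d=t+d',\qquad L=\lceil C_0\log^2n\rceil,\\
M=\lceil(W^2n^{5\delta})^{1/t}\rceil,\qquad m=M^t,\qquad
\rho=n^{-1/4+3\delta/2},\qquad\gamma=W^{-1/2}.
\end{gather*}
Then $Wd'\asymp n^{1/2-\delta}$ and $V_n=O(n^{1/2-\delta}\log^5n)$. As $\delta\to0$,
the exponent of $n$ in $\rho M^p$ tends to $p/\{t(1+\tau)\}-1/4<0$. So for small
$\delta$,
\begin{equation}\label{eq:small}
\rho M^p\to0,\qquad m\le n,\qquad
\sqrt{\frac{W^2\log^5n}{m}}+\frac{\log W}W+\sqrt{\frac{V_n}n}=o(n^{-2\delta}).
\end{equation}
Let $x_1,\ldots,x_m$ be the centers of the cubes of side $1/M$ that tile $[0,1]^t$.
Let $\phi$ be a smooth function supported in $(-1/2,1/2)^t$ with $\phi(0)=1$. For
signs $\bfv\in\{\pm1\}^m$, to be chosen in Step 3, put
\[
f_0(\bfz)=1+\rho\sum_jv_j\,\phi\{M((z_1,\ldots,z_t)-x_j)\}.
\]
The H\"older norm of $f_0-1$ is $O(\rho M^p)$, so $f_0$ is $(p,2)$-H\"older with values
in $[0,2]$ for large $n$.

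Let $J$ be uniform on $\{1,\ldots,m\}$ and $S=v_J$. Given $J$, let
$\bfU\sim N(0,(1+\gamma S)I_{d'})$, and put $\bfZ=(x_J,\bfU)$. Then
$f_0(\bfZ)=1+\rho S$ and $\ev f_0^2(\bfZ)\to1$. To place $\bfZ$ in the unit cube, set
$\bfU$ to zero when $\|\bfU\|_2>n$, and rescale it affinely. The first change affects
the sample with probability tending to zero, and the second leaves $\mcF$ invariant.
We may therefore compute with the Gaussian $\bfU$.

\textbf{Step 2: Prediction from $k$ directions.} Suppose in this step that $S$ is a
uniform sign. Let $A$ be an orthogonal projection of rank $k\le W$ in $\R^{d'}$. The
log likelihood ratio for $S$ based on $A\bfU$, and the posterior mean of $S$, are
\[
\Lambda_A=\frac{\gamma}{1-\gamma^2}\|A\bfU\|_2^2-k\,\mathrm{artanh}\,\gamma,
\qquad h_A=\tanh(\Lambda_A/2).
\]
The Bayes risk $R_k=\ev(S-h_A)^2$ depends only on $k$. Given $S$, the variable
$\Lambda_A$ is a sum of $k$ independent terms, each with mean and variance
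$O(\gamma^2)$. Hence $\ev(\Lambda_A^2|S)\le C$. For nested projections $A,A'$ of ranks
$W-2$ and $W$, it also follows that
\begin{equation}\label{eq:slack}
R_{W-2}-R_W=\ev(h_{A'}-h_A)^2\le\ev(\Lambda_{A'}-\Lambda_A)^2\le C/W.
\end{equation}

From now on $k=W-2\le d'/2$. By Pajor (1998, Proposition 8), the rank-$k$ projections
have covering number at least $(c/x)^{k(d'-k)}$ at Frobenius radius $x\sqrt k$. So
there is a family $\mathcal A$ of them with $\log|\mathcal A|\asymp Wd'$ and
$\|A-A'\|_F^2\ge ck$ for distinct members.

Given $S$, the difference $Q=\Lambda_A-\Lambda_{A'}$ of two distinct members is a
centered Gaussian quadratic form. Its second moment is at least $c\gamma^2k\ge c$,
and its fourth moment is at most $15$ times the square of the second. By the
Paley--Zygmund inequality, $\pr(|Q|\ge c\,|\,S)\ge1/60$. By Chebyshev's inequality,
$|\Lambda_A|$ and $|\Lambda_{A'}|$ are both at most $C$ outside an event of conditional
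probability $1/120$. Therefore, for both values of $S$,
\begin{equation}\label{eq:sep}
\ev\{(h_A-h_{A'})^2\,|\,S\}\ge c.
\end{equation}

\textbf{Step 3: No network does much better than $R_W$.} A network in $\mcF$ depends
on $\bfU$ through at most $W$ linear forms. The law of $\bfU$ given $J$ is rotation
invariant. So the risk $\ev\{T_1g(\bfZ)-S\}^2$ of any member of $\mcF$ equals
$m^{-1}\sum_j\psi_g(j,v_j)$ for some $g\in\mcF_{t+W,1}(L,W)$, where
\[
\psi_g(j,v)=\ev\{T_1g(x_j,\sqrt{1+\gamma v}\,G)-v\}^2,\qquad G\sim N(0,I_W).
\]
By the definition of the Bayes risk, $\psi_g(j,1)+\psi_g(j,-1)\ge2R_W$. The risk is
thus at least $R_W-H(\bfv)$, where
\[
H(\bfv)=\sup_g\Big|\frac1{2m}\sum_jv_j\{\psi_g(j,1)-\psi_g(j,-1)\}\Big|.
\]
Draw $\bfv$ uniformly at random, and move the expectation over $G$ outside the
supremum. For fixed $G$, what remains is a Rademacher average of bounded Lipschitz
functions of the values of $T_1g$ at $2m$ points. Lemma \ref{lem:cover}, with input
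dimension $t+W$, and the sub-Gaussian maximal inequality give
$\ev H(\bfv)\le C\sqrt{W^2\log^5(n)/m}$. By Markov's inequality we can fix $\bfv$ with
$H(\bfv)\le3\ev H$ and $|m^{-1}\sum_jv_j|\le3m^{-1/2}$.

Symmetrization and Lemma \ref{lem:cover} also give
\begin{equation}\label{eq:ulln}
\sup_{g\in\mcF}\big|\|T_1g-S\|_n^2-\ev\{T_1g(\bfZ)-S\}^2\big|=O_P(\sqrt{V_n/n}).
\end{equation}
Each $f\in\mcF$ equals $1+\rho g$ with $g\in\mcF$, and $|g-S|\ge|T_1g-S|$. By
\eqref{eq:small},
\begin{equation}\label{eq:inf}
\inf_{f\in\mcF}\|f-f_0\|_n^2\ge\rho^2\{R_W-o_P(n^{-2\delta})\}.
\end{equation}

\textbf{Step 4: Many networks nearly attain $R_W$.} Fix $A\in\mathcal A$ and an
orthonormal basis $w_1,\ldots,w_k$ of its range. The first layer stores
$y_j=\sigma\{(w_j^\top\bfU+n)/(2n)\}$. When $\|\bfU\|_2\le n$, we have $y_j\in[0,1]$ and
\[
\|A\bfU\|_2^2=kn^2-4n^2\sum_j(y_j-y_j^2).
\]
Let $\Psi(y)=2\sigma(y)-4\sigma(y-1/2)$. We use the identity
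$y-y^2=\sum_{\nu\ge1}4^{-\nu}\Psi^{\circ\nu}(y)$ on $[0,1]$ (Yarotsky, 2017). Keeping
$O(\log n)$ terms determines $\Lambda_A$ within $1/n$.

One unit in each layer accumulates these nonnegative terms. A waiting coordinate
occupies one unit. A coordinate being processed occupies two units for $O(\log n)$
layers, and then releases both. When $j$ coordinates are finished,
$W-1-(k-j)=j+1$ units are free, so up to $j+1$ further coordinates can be processed
together. All coordinates are finished after $\lceil\log_2W\rceil$ such rounds.

A last layer applies the piecewise linear interpolant of $\tanh(x/2)$ at $W$ equally
spaced knots in $[-\log W,\log W]$, extended by constants. For large $C_0$, we obtain
$g_A\in\mcF$ with
\[
|g_A|\le1\ \text{ everywhere},\qquad
|g_A-h_A|\le C\log(W)/W\ \text{ on }\{\|\bfU\|_2\le n\}.
\]
By our choice of $\bfv$, the law of $S$ is within $O(m^{-1/2})$ of uniform. So
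\eqref{eq:small} and \eqref{eq:slack} give $\ev(g_A-S)^2\le R_W+o(n^{-2\delta})$,
uniformly in $A$. Put $f_A=1+\rho g_A\in\mcF$. From \eqref{eq:ulln} and \eqref{eq:inf},
\begin{equation}\label{eq:tie}
\max_{A\in\mathcal A}\|f_A-f_0\|_n^2-\inf_{f\in\mcF}\|f-f_0\|_n^2
=o_P(\rho^2n^{-2\delta})=o_P(n^{\delta-1/2}).
\end{equation}

\textbf{Step 5: The noise breaks the tie.} By \eqref{eq:sep}, $\|g_A-g_{A'}\|\ge c$ for
distinct $A,A'\in\mathcal A$. Since $\log|\mathcal A|=o(n)$, Hoeffding's inequality and a
union bound show that, with high probability, $\|g_A-g_{A'}\|_n\ge c$ for all such
pairs.

Given such a design, $\sqrt n\,\ip{g_A-S}{\zeta}$, $A\in\mathcal A$, is a centered
Gaussian process. Its variances are at most $4$, and its increments have standard
deviation at least $c$. By Sudakov's inequality its maximum has mean at least
$c\sqrt{Wd'}$. By the Gaussian Poincar\'e inequality, the maximum has variance at most
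$4$. So with high probability some $A\in\mathcal A$ satisfies
\[
\ip{f_A-f_0}{\zeta}\ge c\rho\sqrt{Wd'/n}\ge cn^{\delta-1/2}.
\]
Comparing $\widehat f$ with this $f_A$ in \eqref{eq:ls}, and using \eqref{eq:tie},
\[
2\ip{\widehat f-f_0}{\zeta}\ge2\ip{f_A-f_0}{\zeta}
-\big(\|f_A-f_0\|_n^2-\|\widehat f-f_0\|_n^2\big)-\frac1n\ge cn^{\delta-1/2}
\]
with high probability. As $\epsilon=\zeta$, the term $b_n$ in \eqref{eq:expand} is at
least $cn^\delta$. The other term in the parentheses is $O_P(1)$, and
$\widehat\Sigma\to1$ in probability by the proof of Theorem \ref{thm:normal}. The
theorem follows.
\end{proof}

\end{document}
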